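\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\sss}{\mathsf{start}}
\newcommand{\ttt}{\mathsf{end}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\val}{\mathsf{val}}
\DeclareMathOperator{\opt}{\mathsf{opt}}
\DeclareMathOperator{\viol}{\mathsf{viol}}
\newcommand{\reco}{\leftrightsquigarrow}
\newcommand{\MM}{\textup{\textsc{Maxmin E$k$-SAT Reconfiguration}}}
\newcommand{\Gap}[2]{\textup{\textsc{Gap}$_{1,#1}$ \textsc{E$#2$-SAT Reconfiguration}}}

\title{A Short Proof of the Asymptotically Optimal \\
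Inapproximability of E$k$-SAT Reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\MM{} asks for a walk in the hypercube between two satisfying assignments of an
E$k$-CNF formula that keeps the fraction of satisfied clauses as high as possible
at all times. Hirahara and Ohsaka (2025) proved that its approximation threshold is
$1-\Theta(\frac1k)$: the factor $1-\frac{1}{k-1}-\frac1k$ is achievable in
deterministic polynomial time, whereas $1-\frac{1}{10k}$ is $\PSPACE$-hard for large $k$.
We give short proofs of both statements, with sharper bounds. For every $k\ge3$,
the factor $1-\frac1k-\frac{k}{2^k}$ is achievable and $1-\frac{1}{k+O(1)}$ is
$\PSPACE$-hard, so the threshold is $1-\frac{1+o(1)}{k}$.
The hardness proof starts from the same known theorem on width $3$ as the original.
It replaces the original sequence of four verifiers by a gadget of $k$ clauses that
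holds $k$ padding variables in place.
\end{abstract}

\section{Introduction}

\textsc{E$k$-SAT Reconfiguration} is the $st$-connectivity problem for the solutions
of a CNF formula whose clauses all have width $k$. An instance consists of such a
formula $\varphi$ and two satisfying assignments $\alpha_\sss$ and $\alpha_\ttt$.
The question is whether single-variable flips can turn the first into the second
without ever falsifying $\varphi$. Gopalan, Kolaitis, Maneva, and Papadimitriou
\cite{GKMP09} showed that it is $\PSPACE$-complete for $k\ge3$.

This paper concerns the approximate version, due to Ito et al.~\cite{IDH11}, in which
clauses may be violated along the way.

\begin{center}
\fbox{\begin{tabular}{ll}
\multicolumn{2}{l}{\MM}\\[2pt]
\textbf{Input:} & an E$k$-CNF formula $\varphi$ and assignments $\alpha_\sss,\alpha_\ttt$ that satisfy it.\\
\textbf{Output:} & a walk from $\alpha_\sss$ to $\alpha_\ttt$ that flips one variable per step.\\
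\textbf{Goal:} & make the worst assignment on the walk satisfy as many clauses as possible.
\end{tabular}}
\end{center}

The following instance is the only gadget that we need.

\begin{example}[the lock]\label{ex:lock}
Over variables $y_1,\dots,y_k$, consider the $k$ Horn clauses
\begin{equation}\label{eq:lock}
  H_i := y_i \vee \bigvee_{i'\in\{1,\dots,k\}\setminus\{i\}} \overline{y_{i'}}
  \qquad (1\le i\le k).
\end{equation}
The only assignment violating $H_i$ is the one obtained from $1^k$ by flipping $y_i$.
Thus $1^k$ and $0^k$ satisfy all $k$ clauses, but every first step away from $1^k$
violates one of them. The best walk from $1^k$ to $0^k$ therefore keeps exactly a
$(1-\frac1k)$-fraction of the clauses satisfied.
\end{example}

We recall what is known. The Probabilistically Checkable Reconfiguration Proof (PCRP)
theorem \cite{HO24,GKMRW25} and reductions of Ohsaka \cite{Ohs23} make the case $k=3$
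$\PSPACE$-hard to approximate within some constant factor. Ordinary padding carries
this to width $k$, but leaves a gap of only $\Omega(2^{-k})$.
Hirahara and Ohsaka \cite{HO25a} found the true order of the gap. They gave a
deterministic $(1-\frac1{k-1}-\frac1k)$-factor approximation for $k\ge3$, and proved
$\PSPACE$-hardness of the factor $1-\frac{3-\varepsilon}{28k}$, hence of
$1-\frac1{10k}$, for large $k$. By contrast, the threshold for \textsc{Max E$k$-SAT}
is $1-2^{-k}$ \cite{Has01}.

\subsection{Our Results}

We reprove both halves of the theorem of \cite{HO25a}, each in less than a page.

\begin{theorem}[informal; see Theorem~\ref{thm:alg}]\label{thm:intro:alg}
For every $k\ge3$, a deterministic polynomial-time algorithm connects any two
satisfying assignments of an E$k$-CNF formula through assignments that violate at most
a $(\frac1k+\frac{k}{2^k})$-fraction of the clauses.
\end{theorem}

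\begin{theorem}[informal; see Theorem~\ref{thm:hard}]\label{thm:intro:hard}
There is a universal constant $c_0$ such that, for every $k\ge3$, it is
$\PSPACE$-hard to tell apart the following instances of \MM:
\begin{itemize}
\item \textup{(Completeness)} Some walk from $\alpha_\sss$ to $\alpha_\ttt$ never violates a clause.
\item \textup{(Soundness)} Every such walk violates more than a $\frac{1}{k+c_0}$-fraction
of the clauses at some step.
\end{itemize}
\end{theorem}

These statements imply the ones in \cite{HO25a} (see Table~\ref{tab}).\footnote{For
$k\le5$, the numerically evaluated ratios in \cite[Table~1]{HO25a} are better than
both their closed form and ours. We do not optimize for small $k$.}
They also identify the constant that was left undetermined there.

\begin{corollary}
Unless $\mathsf{P}=\PSPACE$, the optimal polynomial-time approximation factor for
\MM{} is $1-\frac1k\pm O(\frac1{k^2})$.
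\end{corollary}

\begin{table}[ht]
\centering
\caption{Approximation factors for \MM.}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
 & \cite{HO25a} & this paper\\
\midrule
deterministic algorithm, $k\ge3$ & $1-\frac1{k-1}-\frac1k$ & $1-\frac1k-\frac{k}{2^k}$\\
$\PSPACE$-hard, large $k$ & $1-\frac{3-\varepsilon}{28k}$ & $1-\frac1{k+c_0}$\\
$\PSPACE$-hard, $k\ge3$ & $1-\frac{\delta_0}{k}$ for some $\delta_0>0$ & $1-\frac1{k+c_0}$\\
\bottomrule
\end{tabular}
\end{table}

The only external result that we use is the constant-gap hardness for width $3$
(Theorem~\ref{thm:base}), which is also where \cite{HO25a} begins.
No lemma of \cite{HO25a} is used.

\subsection{Organization}
Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:related} traces
their origins. Section~\ref{sec:pre} fixes notation. The algorithm is in
Section~\ref{sec:alg} and the hardness proof is in Section~\ref{sec:hard}.
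A footnote of \cite{HO25a} adds that their hardness result survives when each variable
occurs in a vanishing fraction of the clauses. Appendix~\ref{app} recovers this as well.

\section{Proof Overview}\label{sec:overview}

\subsection{Deterministic $(1-\frac1k-\frac{k}{2^k})$-factor Approximation Algorithm (Section~\ref{sec:alg})}

As in \cite{HO25a}, we move from a satisfying assignment to a random assignment $A$ in
a random order. Their analysis reduces to two extremal cases by a coupling, and then
estimates binomial sums. We instead follow one initially true literal of each clause.
If it is the $i$th literal of the clause to be overwritten, the clause can be violated
only if $A$ falsifies the first $i$ literals. Since $i$ is uniform in $\{1,\dots,k\}$,
this has probability $\frac1k\sum_{i=1}^k2^{-i}<\frac1k$.

Applying this at both endpoints already gives the factor $1-\frac2k$. To pay $\frac1k$
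only once, we continue from $A$ to a \emph{hub} that depends only on the formula.
This second leg is nearly free, and the two endpoints can be joined to the hub separately.

\subsection{$\PSPACE$-hardness of $(1-\frac1{k+O(1)})$-factor Approximation (Section~\ref{sec:hard})}

To widen a clause $C$ of width $3$, we would like to write
$C\vee\overline{y_1}\vee\dots\vee\overline{y_{k-3}}$ and declare that every $y_i$ equals $1$.
For \textsc{Max E$k$-SAT} this fails, since one simply sets $y_1=0$.
In reconfiguration, however, the reduction chooses the starting point.
We start $y_1,\dots,y_k$ at $1^k$ and add the lock of Example~\ref{ex:lock}.
A walk either moves some $y_i$, and violates a $\frac1k$-fraction of the lock,
or never does, and has to solve the width-$3$ instance. Balancing the two costs
finishes the proof.

For comparison, \cite{HO25a} builds an all-one verifier, a combined verifier, a Horn
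verifier, and an OR-predicate verifier. Its analysis uses bounded degree to find a step
whose rejection probability lies in a narrow window, and it bounds the probability that
query sets collide. A further reduction handles small $k$. The lock needs none of these steps.

\subsection{Perspective and Open Problem}

The lock is harmless once a walk is two flips away from $1^k$, so it is
``non-monotone'' in the sense of \cite{HO25a}. Our proof shows that this feature can be
confined to $k$ clauses that do not depend on the input. It remains to determine the
second-order term of the threshold. In particular, can $1-\frac1k$ be beaten by
$\Omega(\frac1{k^2})$ on instances of optimal value $1$?

\section{Related Work}\label{sec:related}

\subsection{Gadgets for Satisfiability Reconfiguration}
The closest work is \cite{HO25a}, and two of our ingredients appear there.
First, its all-one verifier pads tests with dummy variables that are meant to stay at $1$.
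Second, its $\NP$-hardness proof \cite[Appendix~A]{HO25a}, which adapts
\cite[Theorem~5]{IDH11}, uses the clauses \eqref{eq:lock} and the fact that the first flip
violates one of them. In that proof the auxiliary variables must travel from all ones to
all zeros, and the input formula is tested during the crossing. We ask them to stay put, so
that the input formula is tested at every step. This is what lets $\PSPACE$-hardness pass
through the gadget.

Simulating constants by an isolated solution is a known device for exact connectivity
problems; see Schwerdtfeger \cite[Section~3]{Sch14}. Our reduction is a weighted version of it.

\subsection{Approximability of Reconfiguration Problems}
Routing through a random solution was used in \cite{HO25a}, and for
\textsc{Maxmin $k$-Cut Reconfiguration} in \cite{HO25b}. Tracking the rank of one literal
within its clause under a random order is reminiscent of the analysis of Paturi,
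Pudl\'ak, and Zane \cite{PPZ99}. More recently, Hirahara and Ohsaka \cite{HO26} obtained
optimal $\PSPACE$-hardness for \textsc{Maxmin $q$-CSP Reconfiguration}. That result
concerns arbitrary constraints over large alphabets, and we do not use it.

\section{Preliminaries}\label{sec:pre}

Let $[n]:=\{1,\dots,n\}$, and let $\circ$ denote concatenation of assignments.

\subsection{Definition of Maxmin E$k$-SAT Reconfiguration}
An \emph{E$k$-CNF formula} $\varphi$ is a list of clauses $C_1,\dots,C_m$ over variables
$x_1,\dots,x_n$, each consisting of $k$ literals on distinct variables. As in \cite{HO25a},
a clause may be listed more than once; Remark~\ref{rem:distinct} shows how to avoid this.
We write $\viol_\varphi(\alpha)$ for the number of $j\in[m]$ such that $\alpha$ violates $C_j$.
Every assignment violates the empty clause.

A \emph{reconfiguration sequence} is a list
$\vec\alpha=(\alpha^{(1)},\dots,\alpha^{(T)})$ of assignments in which neighbors disagree on
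at most one variable. Its \emph{value} is
\[
  \val_\varphi(\vec\alpha) := 1-\frac1m\max_{t\in[T]}\viol_\varphi(\alpha^{(t)}).
\]
The largest value of a sequence from $\alpha_\sss$ to $\alpha_\ttt$ is denoted by
$\opt_\varphi(\alpha_\sss\reco\alpha_\ttt)$. In the promise problem \Gap{s}{k}, the input is
$\varphi$ with two satisfying assignments, and we must decide whether this optimum
equals $1$ or is less than $s$. Hardness of this problem implies hardness of
approximation within the factor $s$.

\subsection{Probabilistically Checkable Reconfiguration Proofs}
We use the PCRP theorem, proved independently by Hirahara and Ohsaka
\cite[Theorem~1.5]{HO24} and by Karthik C.~S. and Manurangsi (see \cite[Theorem~1]{GKMRW25}),
in the form given by Ohsaka's reduction \cite[Theorem~3.1]{Ohs23}.

\begin{theorem}[\cite{HO24,GKMRW25,Ohs23}]\label{thm:base}
There are positive integers $c$ and $B$ such that \Gap{1-\frac1c}{3} is $\PSPACE$-hard,
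even when every variable occurs in at most $B$ clauses.
\end{theorem}

The size of $c$ is immaterial, and $B$ is needed only in Appendix~\ref{app}.

\section{Deterministic $(1-\frac1k-\frac{k}{2^k})$-factor Approximation Algorithm}\label{sec:alg}

This section proves Theorem~\ref{thm:intro:alg}.

\begin{theorem}\label{thm:alg}
Let $k\ge3$. Given an E$k$-CNF formula $\varphi$ over $n$ variables and satisfying
assignments $\alpha_\sss$ and $\alpha_\ttt$, a deterministic polynomial-time algorithm finds a
reconfiguration sequence $\vec\alpha$ between them, of length at most $4n+1$, with
\[
  \val_\varphi(\vec\alpha)\ \ge\ 1-\frac1k-\frac{k}{2^k}\ \ge\ 1-\frac1{k-1}-\frac1k .
\]
In particular, it approximates \MM{} within these factors.
\end{theorem}

The theorem follows from the existence of a hub.

\begin{lemma}\label{lem:hub}
From $\varphi$ alone, one can compute an assignment $\gamma$ with the following property.
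Given any satisfying assignment $\alpha$, one can compute a reconfiguration sequence from
$\alpha$ to $\gamma$ of length $2n+1$ and value at least $1-\frac1k-\frac{k}{2^k}$.
Both computations take deterministic polynomial time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Follow the sequence from $\alpha_\sss$ to $\gamma$, and then the sequence from $\alpha_\ttt$
to $\gamma$ backwards. The second inequality holds because $k(k-1)=2\binom k2\le2^k$.
The optimum is at most $1$, so the value is also an approximation guarantee.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hub}]
For assignments $A,\gamma$ and an ordering $\pi$ of the variables, consider this sequence.
\begin{enumerate}
\item Starting from $\alpha$, overwrite the variables with their values in $A$, in the order $\pi$.
\item Then overwrite them with their values in $\gamma$, in the order $x_1,\dots,x_n$.
\end{enumerate}

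\emph{Counting violations.}
In each clause $C_j$, mark one literal that is true under $\alpha$. Let $C_j^\pi$ be the
subclause formed by the marked literal and the literals whose variables precede it in $\pi$.
Let $C_j^{\le i}$ consist of the first $i$ literals of $C_j$ in the order $x_1,\dots,x_n$, and
let $C_j^{>i}$ consist of the others. Define
\begin{align*}
  X &:= \#\bigl\{j\in[m] : A\text{ violates }C_j^\pi\bigr\},\\
  Y &:= \#\bigl\{(j,i)\in[m]\times[k] : \gamma\text{ violates }C_j^{\le i}
        \text{ and }A\text{ violates }C_j^{>i}\bigr\}.
\end{align*}
Suppose that $C_j$ is violated at some moment of Step~1. Its marked literal must have been
overwritten by then, and so has all of $C_j^\pi$. Hence $j$ is counted by $X$.
Suppose that $C_j$ is violated at a moment of Step~2 when exactly $i$ of its variables have
been overwritten in that step. If $i\ge1$, then $(j,i)$ is counted by $Y$. If $i=0$, then $A$
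violates $C_j$, and $j$ is counted by $X$. So every assignment in the sequence violates at
most $X+Y$ clauses.

\emph{Taking expectations.}
Let $\gamma,\pi,A$ be uniform and independent. The width of $C_j^\pi$ is uniform in $[k]$, and
each event counted by $Y$ prescribes $k$ independent bits. Therefore
\[
  \E[X]=\frac mk\sum_{i=1}^k2^{-i}\le\frac mk,
  \qquad
  \E[Y]=\frac{km}{2^k}.
\]

\emph{Derandomizing.}
We use the method of conditional expectations \cite{AS16} in three rounds.
First fix $\gamma$ bit by bit so that $\E_A[Y]\le\frac{km}{2^k}$. Since $Y$ involves neither
$\alpha$ nor $\pi$, this choice depends only on $\varphi$.
Next fix $\pi$ position by position so that $\E_A[X]\le\frac mk$.
Finally fix $A$ bit by bit so that $X+Y\le\frac mk+\frac{km}{2^k}$.

The required conditional expectations are easy to compute. In the first and third rounds,
each relevant event prescribes some bits. Its conditional probability is $0$ if a fixed bit
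disagrees, and otherwise $2^{-u}$, where $u$ of these bits are still free.
In the second round, $j$ contributes the conditional mean of $2^{-w}$, where $w$ is the
width of $C_j^\pi$. If the marked variable has been placed, $w$ is known. Otherwise $w$ is
uniform in $\{p+1,\dots,k\}$, where $p$ variables of $C_j$ have been placed.
\end{proof}

\section{$\PSPACE$-hardness of $(1-\frac1{k+O(1)})$-factor Approximation}\label{sec:hard}

This section proves Theorem~\ref{thm:intro:hard}.

\begin{theorem}\label{thm:hard}
There is a positive integer $c_0$ such that \Gap{1-\frac1{k+c_0}}{k} is $\PSPACE$-hard for
every $k\ge3$. In particular, it is $\PSPACE$-hard to approximate \MM{} within a factor of
$1-\frac1{k+c_0}$.
\end{theorem}

For $k\ge c_0$ we have $\frac1{k+c_0}\ge\frac1{2k}>\frac3{28k}>\frac1{10k}$, and for all
$k\ge3$ we have $\frac1{k+c_0}\ge\frac{\delta_0}{k}$ with $\delta_0:=\frac1{1+c_0}$.
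Thus Theorem~\ref{thm:hard} contains both \cite[Theorem~6.1]{HO25a} and
\cite[Corollary~6.2]{HO25a}. It rests on a single reduction.

\begin{lemma}\label{lem:red}
For all integers $k\ge3$ and $c\ge1$, there is a polynomial-time reduction from
\Gap{1-\frac1c}{3} to \Gap{1-\frac1{k+c+1}}{k}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Lemma~\ref{lem:red} to Theorem~\ref{thm:base}, and put $c_0:=c+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
Let $(\varphi,\alpha_\sss,\alpha_\ttt)$ be the given instance, with clauses $C_1,\dots,C_m$.
Take fresh variables $y_1,\dots,y_k$, and let $\psi$ consist of
\begin{itemize}
\item $c$ copies of $C_j\vee\overline{y_1}\vee\dots\vee\overline{y_{k-3}}$ for each $j\in[m]$, and
\item $m$ copies of $H_i=y_i\vee\bigvee_{i'\in[k]\setminus\{i\}}\overline{y_{i'}}$ for each $i\in[k]$.
\end{itemize}
This is an E$k$-CNF formula with $(k+c)m$ clauses. Setting every $y_i$ to $1$ satisfies every
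$H_i$ and falsifies the padding literals. So for every assignment $\alpha$ of $\varphi$,
\begin{equation}\label{eq:id}
  \viol_\psi(\alpha\circ1^k)=c\cdot\viol_\varphi(\alpha).
\end{equation}
In particular, the endpoints $\beta_\sss:=\alpha_\sss\circ1^k$ and
$\beta_\ttt:=\alpha_\ttt\circ1^k$ satisfy $\psi$.

\emph{Completeness.}
Take a sequence of value $1$ for $\varphi$ and append $1^k$ to each of its assignments.
By \eqref{eq:id}, the result has value $1$ for $\psi$.

\emph{Soundness.}
Assume $\opt_\varphi(\alpha_\sss\reco\alpha_\ttt)<1-\frac1c$, and take any reconfiguration
sequence from $\beta_\sss$ to $\beta_\ttt$.
\begin{description}
\item[(Case 1)] Some variable among $y_1,\dots,y_k$ is flipped.
Right after the first such flip, exactly one of them, say $y_i$, equals $0$.
All $m$ copies of $H_i$ are then violated.
\item[(Case 2)] None of them is flipped.
Dropping them leaves a reconfiguration sequence from $\alpha_\sss$ to $\alpha_\ttt$, which
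contains some $\alpha$ with $\viol_\varphi(\alpha)>\frac mc$.
By \eqref{eq:id}, $\alpha\circ1^k$ violates more than $m$ clauses of $\psi$.
\end{description}
In both cases at least $m$ of the $(k+c)m$ clauses are violated at once. Hence
\[
  \opt_\psi(\beta_\sss\reco\beta_\ttt)\le1-\frac1{k+c}<1-\frac1{k+c+1}.\qedhere
\]
\end{proof}

\appendix
\section{Hardness without Frequent Variables or Repeated Clauses}\label{app}

This appendix is not needed for the theorems above. In Lemma~\ref{lem:red}, each $y_i$ occurs
in a constant fraction of the clauses. Averaging over many locks removes this feature at the
cost of a factor $\mathrm e$. The resulting formula is close in spirit to the Horn verifier
of \cite{HO25a}.

\begin{theorem}\label{thm:low}
Let $c$ be as in Theorem~\ref{thm:base}. For every $k\ge3$,
\Gap{1-\frac1{\mathrm e(k+c)}}{k} is $\PSPACE$-hard, even on formulas with $M$ clauses in which
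every variable occurs $o(M)$ times.
\end{theorem}

\begin{proof}
Take an instance from Theorem~\ref{thm:base} with $m$ clauses, and a pool of $km$ fresh
variables, all set to $1$ at both endpoints. For each tuple $z=(z_1,\dots,z_k)$ of distinct
pool variables, let $\psi_z$ be the formula of Lemma~\ref{lem:red} with $z_i$ in place of $y_i$.
Let $\Psi$ list the clauses of all the $\psi_z$. It has $M=\Theta(m^{k+1})$ clauses for fixed $k$.
A pool variable lies in a $\frac1m$-fraction of the tuples, and an original variable lies in at
most a $\frac Bm$-fraction of the clauses of each $\psi_z$. So every variable occurs $o(M)$ times.
Completeness follows from \eqref{eq:id} as before.

For soundness, take any reconfiguration sequence between the endpoints. It suffices to find a
step at which a uniformly random $\psi_z$ has at least $m$ violated clauses with probability
greater than $\frac1{\mathrm e}$. Draw the entries of $z$ one at a time. If at most $m-1$ of the
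undrawn variables equal $0$, the next entry equals $1$ with probability at least
$1-\frac{m-1}{km-k+1}\ge1-\frac1k$.
\begin{description}
\item[(Case 1)] At some step exactly $m$ pool variables equal $0$.
Then $z_1=0$ with probability $\frac1k$. By symmetry, exactly one entry of $z$ equals $0$ with
probability at least $k\cdot\frac1k\cdot(1-\frac1k)^{k-1}>\frac1{\mathrm e}$.
For such $z$, the $m$ copies of one lock clause of $\psi_z$ are violated.
\item[(Case 2)] There is no such step.
The number of zeros in the pool changes by at most one per step, so it never exceeds $m-1$.
Consider a step at which more than $\frac mc$ clauses of $\varphi$ are violated.
With probability at least $(1-\frac1k)^{k-3}>\frac1{\mathrm e}$ we have $z_1=\dots=z_{k-3}=1$.
For such $z$, more than $m$ padded clauses of $\psi_z$ are violated.\qedhere
\end{description}
\end{proof}

\begin{remark}\label{rem:distinct}
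For $k\ge4$, the clauses can also be made pairwise distinct. Start from a hard instance of
width $k-1$. Replace each listed clause $D$ by $D\vee u$ and $D\vee\overline u$, where $u$ is a
fresh variable private to that copy of $D$ and is $0$ at both endpoints. Exactly one of the two
new clauses is violated when $D$ is, and neither is violated otherwise. So completeness is
preserved and the gap is halved. Applied to Theorem~\ref{thm:low}, this gives distinct clauses,
$o(M)$ occurrences, and the gap $\frac1{2\mathrm e(k-1+c)}$. For large $k$, this still exceeds
$\frac3{28k}$.
\end{remark}

\end{document}
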